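# A sharp third law for repetitive electric Penrose processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Cai, and Wang [arXiv:2510.26866] found that a particular repetitive electric Penrose process stops before a Reissner-Nordström black hole becomes neutral, at a charge that depends on the protocol. In this Letter, we determine the limit for all protocols. For test particles of charge-to-mass ratio at most $z$, undergoing any finite network of decays and collisions, energy can be extracted if and only if $|Q|/M>\sqrt{16+56z^2}/(4+5z^2)$. This charge floor is independent of the number of iterations, and two-body decays approach it. It follows from a necessary and sufficient criterion that we prove for the whole Kerr-Newman family. We also find the maximum energy that a nonrotating hole can release on the way to the floor.

***Introduction.—*** A particle that splits near a rotating black hole can send a negative-energy fragment through the horizon, so that the other fragment leaves with a surplus [1]. Charged particles can do the same around a Reissner-Nordström (RN) hole, in what is called the electric Penrose process (EPP) [2]. In both cases the total gain is at most $M-M_{\rm irr}$, where $M_{\rm irr}$ is the irreducible mass [3].

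Ruffini et al. [4,5] showed that repeated decays around a Kerr hole stop well short of this bound once the hole is updated after each step. Hu, Cai, and Wang [6] then studied the repetitive EPP. They found that the charge never reaches zero, which they proposed as a third-law analog, and observed numerically that the energy utilization efficiency (EUE) hardly exceeds 50%. Their particles move radially and decay at a common turning point with fixed $r/M$. The residual charge depends on these choices and can be made arbitrarily small.

Later studies also followed specific protocols. The obstruction persists for a stringy black hole [7], whereas a tuned decay chain reaches $Q=0$ in RN-anti-de Sitter spacetime [8], and the charge of a Kerr-Newman (KN) hole can change sign [9]. The closest protocol-independent result concerns neutral particles. Reference [10] proves that a finite sequence of collisions around a subextremal Kerr hole can yield a net gain if and only if $a/M>1/\sqrt2$.

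In this Letter, we solve the charged problem. We allow arbitrary energies, angular momenta, orbital planes and interaction points, and we bound only the charge-to-mass ratio of the particles. We find exactly which KN holes, extremal ones included, can give up energy. The case $Q=0$ is the threshold of Ref. [10]. The case $a=0$ turns the third law of Ref. [6] into a sharp positive floor. The same method gives the optimal yield of the repetitive EPP.

***Penrose cascades.—*** Consider a KN hole with $a,Q\ge0$ and $a^2+Q^2\le M^2$, in geometrized Gaussian units. Write $\hat a=a/M$, $\hat Q=Q/M$, and

$$
\delta=\sqrt{r^2-2Mr+a^2+Q^2},\qquad \sigma=\sqrt{M^2-a^2-Q^2},\qquad r_+=M+\sigma .
$$

We assume that every particle has mass $\mu\ge0$ and charge $q$ with

$$
|q|\le z\mu , \tag{1}
$$

and we set $m=q/z$, $k=zQ$, and $D=\sqrt{a^2+k^2}$.

A particle has conserved energy $E$, axial angular momentum $L$, and Carter constant $K$ [11]. With $B=L-aE$, its radial motion in Mino time $\lambda$ [12] obeys

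$$
\Big(\frac{dr}{d\lambda}\Big)^2=R\equiv P^2-\delta^2(\mu^2r^2+K),\qquad P=Er^2-aB-kmr, \tag{2}
$$

where $P>0$ outside the horizon. With $B_\theta=L/\sin\theta-aE\sin\theta$,

$$
K=p_\theta^2+B_\theta^2+\mu^2a^2\cos^2\theta
=B^2+p_\theta^2+\cos^2\theta\Big[\frac{L^2}{\sin^2\theta}+a^2(\mu^2-E^2)\Big]. \tag{3}
$$

A *cascade* is a finite set of such worldline segments, joined outside the horizon at point interactions that conserve four-momentum and charge. Each interaction may involve any number of particles, and all initial particles come from infinity. The extracted energy $E_{\rm extracted}$ is the energy of the escaping particles minus that of the initial ones. We call the hole *passive* if no cascade has $E_{\rm extracted}>0$. A Schwarzschild hole is passive because all particle energies are positive, so we take $D>0$ from now on.

Collect the additive constants in a vector $v=(E,B,m)$, and define

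$$
\varepsilon=\frac P\delta,\qquad n=mr,\qquad u=-\frac1\delta\frac{dr}{d\lambda},\qquad\text{so that}\qquad r^2E=\delta\varepsilon+aB+kn . \tag{4}
$$

At each radius $\varepsilon$ and $n$ are linear in $v$. We introduce the bilinear form $g(v,v')=\varepsilon\varepsilon'-BB'-nn'$ and abbreviate $g(v)=g(v,v)$. Equation (2) becomes

$$
W\equiv g(v)-u^2=K-B^2+(\mu^2-m^2)r^2 . \tag{5}
$$

Equations (1) and (3) then give

$$
W\ge-B^2,\qquad W\ge-a^2E^2,\qquad W\ge0\ \text{ if }\ EB\ge0, \tag{6}
$$

where the last statement uses $L^2=(B+aE)^2\ge a^2E^2$.

We also have $(r^2+a^2\cos^2\theta)E=\delta\varepsilon+a\sin\theta\,B_\theta+kn$. Since $\varepsilon^2\ge B_\theta^2+n^2$, this is at least $(\delta-D)\varepsilon$. Negative energies therefore occur only inside the radius where $\delta=D$, namely

$$
r_e=M+\sqrt{\sigma^2+D^2}=M+\sqrt{M^2+(z^2-1)Q^2}. \tag{7}
$$

Finally, the radial equation $d^2r/d\lambda^2=R'/2$ reads

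$$
r\frac{du}{d\lambda}=H(v)+\delta(\mu^2-m^2)r^2, \tag{8}
$$

$$
H(v)\equiv-\frac{r\delta}{2}\,\partial_rg(v)=(\Gamma-\delta)\varepsilon^2-\varepsilon(2aB+kn)+\delta n^2 . \tag{9}
$$

Here $\partial_r$ is taken at fixed $v$, and

$$
\Gamma=\frac{Mr-a^2-Q^2}{\delta}=\frac{r(r-M)}{\delta}-\delta=r^2\Big(\frac\delta r\Big)' . \tag{10}
$$

Because $\Gamma'=-\sigma^2r/\delta^3\le0$ and $\Gamma(\infty)=M$, we have $\Gamma\ge M$. In particular, $\delta/r$ is strictly increasing.

***Repetitive stop condition.—*** Take an equatorial particle with $\mu=m$ at a turning point, normalized to $(\varepsilon,B,n)=(1,b',s')$ with $b'^2+s'^2=1$. It bounces outward if $H<0$. By Eq. (9), such a particle exists at radius $r$ exactly when $\Gamma(r)<h(r)$, where

$$
h(r)=\max_{b'^2+s'^2=1}\big(2ab'+ks'+\delta b'^2\big). \tag{11}
$$

Our main result is that this test, applied at the single radius $r_e$, decides the outcome of all cascades:

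$$
\boxed{\ \text{A KN black hole is passive if and only if }\ \Gamma(r_e)\ge h(r_e).\ } \tag{12}
$$

To prove it we need the maximizer in Eq. (11). There are numbers $c\ge\delta$ and $b,s\ge0$ such that

$$
a=(c-\delta)b,\qquad k=2cs,\qquad b^2+s^2=1 . \tag{13}
$$

For $a>0$, take the root $c>\delta$ of $a^2/(c-\delta)^2+k^2/(4c^2)=1$. For $a=0$, take $c=\max(\delta,k/2)$. Every unit vector $(b',s')$ then satisfies

$$
2ab'+ks'+\delta b'^2=c+(c-\delta)\big[b^2-(b'-b)^2\big]+c\big[s^2-(s'-s)^2\big].
$$

The maximum is therefore attained at $(b,s)$, and

$$
h=2ab+ks+\delta b^2=c+(c-\delta)b^2+cs^2 . \tag{14}
$$

The next two sections prove the two directions of Eq. (12).

***A monotone energy.—*** We construct a quantity that is additive at interactions, nonnegative, and nonincreasing along every orbit. This is a particle version of the vector-field multiplier method, familiar from the redshift estimate for waves [13] and from Vlasov matter on Kerr [14].

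Fix $r_0\in(r_+,r_e]$ with $\Gamma(r_0)\ge h(r_0)$. Let $\delta_0=\delta(r_0)$, and keep $c$ fixed at its value from Eq. (13) at $r_0$. For $r_+<r<r_0$ define

$$
x=\frac r{r_0},\qquad \nu=c-\delta>0,\qquad \rho=\Gamma-c-\frac{a^2}{\nu}-\frac{k^2}{4c}.
$$

Neither $\Gamma$ nor $\nu$ increases with $r$, so Eq. (14) gives $\rho\ge\Gamma(r_0)-h(r_0)\ge0$.

Now introduce the reference orbit

$$
v_*=(E_*,B_*,m_*)=\Big(\frac{D(\delta_0-D)}{r_0^2},\,-a,\,-\frac{k}{r_0}\Big). \tag{15}
$$

It has $n_*=-kx$. Using $\delta_0\le D$ and $\delta<\delta_0x$, we find

$$
\delta\varepsilon_*=D\delta_0x^2+a^2(1-x^2)+k^2x(1-x)\ \ge\ D\delta_0x\ >\ D\delta . \tag{16}
$$

Thus $\varepsilon_*>D$. The function $U=\sqrt{g(v_*)}=\sqrt{\varepsilon_*^2-a^2-k^2x^2}$ is positive for $r<r_0$ and vanishes at $r_0$.

For any particle at $r<r_0$, set

$$
Z=FS,\qquad S=g(v_*,v)-Uu,\qquad F=\exp\Big(-\int_r^{r_0}\frac{2\nu}{r\delta}\,dr\Big). \tag{17}
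$$

For $r\ge r_0$, let $Z$ be the constant of motion $g(v_*,v)|_{r=r_0}$. Then $Z$ is continuous. At each point it is linear in four-momentum and charge, so its sum is conserved at every interaction.

To differentiate $Z$ along an orbit, put $\beta=u/U$ and $w=v-\beta v_*$. Then

$$
S=g(v_*,w),\qquad W=g(w)+2\beta S . \tag{18}
$$

Let $H(\cdot,\cdot)$ be the bilinear form of Eq. (9). We have $dr/d\lambda=-\delta u$ and $U'=-H(v_*)/(r\delta U)$. Equation (8) therefore gives

$$
\frac{dS}{d\lambda}=-\frac Ur\Big[H(v)-2\beta H(v_*,v)+\beta^2H(v_*)+\delta(\mu^2-m^2)r^2\Big].
$$

Including $dF/d\lambda=-2\nu\beta FU/r$, we obtain

$$
\frac{dZ}{d\lambda}=-\frac{FU}{r}\Big[I+\delta(\mu^2-m^2)r^2\Big],\qquad I=H(w)+2\nu\beta S . \tag{19}
$$

By Eq. (18), $I=H(w)-\nu g(w)+\nu W$. Completing squares yields

$$
I=\nu y_1^2+cy_2^2+\rho\,\varepsilon_w^2+\nu W,\qquad
y_1=B_w-\frac{a\varepsilon_w}{\nu},\quad y_2=n_w-\frac{k\varepsilon_w}{2c}, \tag{20}
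$$

where the subscript $w$ denotes evaluation on $w$.

If $W\ge0$, then $I\ge0$. In that case $\varepsilon^2\ge B^2+n^2+u^2$, while $\varepsilon_*^2=B_*^2+n_*^2+U^2$, so the Cauchy-Schwarz inequality also gives $S\ge0$. By Eq. (6), this covers every orbit when $a=0$. For $a>0$, some nonequatorial orbits have $W<0$. We prove in the End Matter that they too satisfy $I\ge0$ and $S\ge0$ when $r_0=r_e$.

Hence, if $a=0$ or $r_0=r_e$, the quantity $Z$ never increases along a worldline and is nonnegative for $r\le r_0$. For $r_0=r_e$, Eq. (4) shows that its outer value is $r_e^2E$, which is nonnegative at $r\ge r_e$. Summing over a cascade gives

$$
r_e^2\sum_{\rm initial}E\ \ge\ \sum_{\rm final}Z\ \ge\ r_e^2\sum_{\rm escaping}E . \tag{21}
$$

This proves that $\Gamma(r_e)\ge h(r_e)$ implies passivity.

***Decays that reach the threshold.—*** Suppose instead that $\Gamma(r_e)<h(r_e)$. Choose any $r_d\in(r_+,r_e)$ with $\Gamma(r_d)<h(r_d)$, and take $(b,s)$ from Eq. (13) at $r_d$. Consider an equatorial decay $0\to1+2$ at $r_d$, with $u=0$ for all three particles and

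$$
(\varepsilon,B,n)_1=\zeta(D,-a,-k),\qquad(\varepsilon,B,n)_2=(1,b,s),\qquad \mu_{1,2}=|m_{1,2}| , \tag{22}
$$

where $\zeta>0$. Both fragments are on shell. The parent carries the sum of their momenta and charges. It has $\mu_0\ge\mu_1+\mu_2$, so it also obeys Eq. (1).

Particle 1 follows the reference orbit $\zeta v_*$ with $r_0=r_d$, and its energy is

$$
E_1=-\zeta D\,[D-\delta(r_d)]/r_d^2<0 . \tag{23}
$$

It starts moving inward, since $H(v_*)=(\Gamma-\delta)D^2+D(2a^2+k^2)+\delta k^2>0$ at $r_d$. Equation (16), which requires only $r_0\le r_e$, shows that it meets no further turning point and crosses the horizon.

Particle 2 has $H=\Gamma-h<0$, so $R'(r_d)>0$. We show in the End Matter that it also has $E>\mu$, and that these two strict inequalities connect an equatorial turning point to infinity. For small $\zeta$ the parent satisfies them as well. It therefore arrives from infinity, and particle 2 returns there with a gain $-E_1>0$. All masses, charges and momenta can be scaled down together to make the particles as light as desired. This completes the proof of Eq. (12).

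***The third law.—*** For $a=0$ we have $D=k$ and $h(r_e)=5k/4$, attained at $s=1/2$. Extraction is thus possible exactly when $Mr_e<(1+5z^2/4)Q^2$. Inserting Eq. (7) and solving gives

$$
\boxed{\ \hat Q>\hat Q_{\min}(z)\equiv\frac{\sqrt{16+56z^2}}{4+5z^2}.\ } \tag{24}
$$

For $z\le4/5$ we have $\hat Q_{\min}\ge1$. Every RN hole is then passive, although negative-energy orbits exist. For large $z$, $\hat Q_{\min}\simeq2\sqrt{14}/(5z)$. The electron value $z\simeq2\times10^{21}$ gives about $0.13$ C per solar mass. Near the threshold, the escaping fragment in Eq. (22) moves tangentially at speed $\sqrt3/2$, a configuration that a radial analysis omits.

By a *repetitive process* we mean a sequence of cascades, each with $E_{\rm extracted}>0$, in which every final particle escapes or is captured. As in Refs. [5,6], the captured energy, angular momentum and charge are added to the hole after each step. We express the test-particle condition as $|\Delta Q|\le\alpha M$ per step, with $\alpha\ll\hat Q_{\min}$.

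Suppose first that the hole stays nonrotating, as in Ref. [6]. Each step must start above $\hat Q_{\min}$, and each step lowers $M$. Hence after any number $j\ge1$ of steps,

$$
\hat Q_j>\hat Q_{\min}(z)-\alpha . \tag{25}
$$

The reduced charge cannot approach zero even in infinitely many steps.

This floor is sharp. For $a=0$, particle 1 in Eq. (22) has no angular momentum. Choose $r_d$ close enough to $r_e$ that $|E_1|\le|q_1|/2$, and scale the decay to $|q_1|=\alpha M$. Then

$$
\hat Q_{j+1}\le\frac{\hat Q_j-\alpha}{1-\alpha/2}\le\hat Q_j-\frac\alpha2 .
$$

Any target $\hat Q_f>\hat Q_{\min}$ is therefore reached or passed within $\lceil2/\alpha\rceil$ decays. The conditions on the decay are open, so $\zeta$ can be bounded away from zero on the compact interval $[\hat Q_f,1]$. All three particles thus become light as $\alpha\to0$.

If the spin may change, the third law applies to the pair $(\hat a,\hat Q)$. The inequalities $2ab\le a^2/D+Db^2$ and $ks\le k^2/(8D)+2Ds^2$ give $Dh(r_e)\le3a^2+17k^2/8$. Equation (7) gives $Mr_e\ge2M^2-Q^2$. The passive set therefore contains the ellipse

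$$
2\hat a^2+\Big(1+\frac{17}{16}z^2\Big)\hat Q^2\le1 . \tag{26}
$$

No step can start inside it, so a repetitive process with small steps stays a finite distance from the Schwarzschild state. The charge alone may pass through zero, as found in Ref. [9]. However, a step that reverses it starts at $|\hat Q|\le\alpha$, so as $\alpha\to0$ reversal requires $\hat a\ge1/\sqrt2$. At $Q=0$ we have $r_e=2M$ and $h(r_e)=3a$, and Eq. (12) reduces to the threshold of Ref. [10].

***Energy extraction efficiencies.—*** Return to $a=0$, with $\hat Q_{\min}<\hat Q<1$. Here $\Gamma$ decreases strictly from $+\infty$ at the horizon, while $h$ is nondecreasing. There is thus a unique $r_0\in(r_+,r_e)$ with $\Gamma(r_0)=h(r_0)$. For this choice of $r_0$, the outer value of $Z$ is

$$
k(\varepsilon+n)\big|_{r_0}=\frac{kr_0^2}{\delta_0}\,(E-\Phi q),\qquad \Phi\equiv\frac{k-\delta_0}{zr_0}>0 .
$$

Captured particles end with $Z\ge0$. Summing over one step as in Eq. (21) gives

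$$
E_{\rm extracted}\le\Phi\,(-\Delta Q). \tag{27}
$$

The decay (22) has $-E_1/|q_1|=[k-\delta(r_d)]/(zr_d)$, which tends to $\Phi$ as $r_d\downarrow r_0$. Hence $\Phi$ is the optimal gain per unit charge. It is strictly below the reversible value $Q/r_+$ of Ref. [3].

To make $\Phi$ explicit, note that $h=k$ for $k\ge2\delta$, and $h=\delta+k^2/(4\delta)$ otherwise. On the first branch, $\Gamma(r_0)=k$ and the identity $\Gamma^2=Q^2+\sigma^2r^2/\delta^2$ give

$$
\frac{\delta_0}{r_0}=\frac{\sigma}{Q\sqrt{z^2-1}},\qquad \frac Q{r_0}=\frac MQ-z\frac{\delta_0}{r_0}.
$$

Therefore

$$
\Phi=\frac{M-\kappa\sigma}{Q},\qquad\kappa=\frac{z^2+1}{z\sqrt{z^2-1}} . \tag{28}
$$

This branch applies when $z>1$ and $\hat Q\ge\hat Q_c\equiv\sqrt{4+5z^2}/(2+z^2)$. In all other cases, $r_0=\frac12\big[3M+\sqrt{9M^2-(8+z^2)Q^2}\big]$. The resulting function $\Phi(\hat Q)$ is continuous and vanishes at $\hat Q_{\min}$.

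A step with $\psi=\Delta M/\Delta Q\in(0,\Phi]$ satisfies the exact relation

$$
\frac{M_j-M_{j+1}}{M_{j+1}}=\frac{\psi}{1-\hat Q_j\psi}\,(\hat Q_j-\hat Q_{j+1}).
$$

The prefactor is positive and increases with $\psi$, so $\hat Q$ decreases and the best choice is $\psi\to\Phi$. The left side equals $[1+O(\alpha)]\ln(M_j/M_{j+1})$, and the sum over steps is a Riemann sum. As $\alpha\to0$, the supremum of the total yield from an initial state $(M_0,\hat Q_0)$ with $\hat Q_0<1$ is therefore

$$
E_{\max}=M_0\Big[1-\exp\Big(-\int_{\hat Q_{\min}}^{\hat Q_0}\frac{\Phi\,d\hat Q}{1-\hat Q\Phi}\Big)\Big]. \tag{29}
$$

On the branch (28), the optimal evolution $dM=\Phi\,dQ$ gives $dr_+/r_+=(1-\kappa)\,dQ/Q$. Since $M_{\rm irr}=r_+/2$, it conserves $M_{\rm irr}Q^{\kappa-1}$. In the limit $\hat Q_0\to1$, the hole reaches $\hat Q_c$ with

$$
M_{\rm irr}=\frac{M_0}{2}\Lambda^{1-1/\kappa},\qquad M=M_{\rm irr}(1+\Lambda^{-2}),\qquad
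\Lambda=\frac{2+z^2+z\sqrt{z^2-1}}{\sqrt{4+5z^2}}, \tag{30}
$$

where $\Lambda$ is the value of $r_+/Q$ at $\hat Q_c$.

The EUE of Ref. [6] is $\Xi=E_{\rm extracted}/(E_{\rm extracted}+\Delta M_{\rm irr})$. For $z=5$, Eq. (30) already gives $E_{\rm extracted}\simeq0.428M_0$ at $\Xi\simeq90\%$. The worked example of Ref. [6], whose captured fragment has the same charge-to-mass ratio, gives $0.068M_0$ at $22\%$.

For large $z$, $\kappa=1+3/(2z^2)+O(z^{-4})$ and $\ln\Lambda=\ln z+O(1)$. Below $\hat Q_c$ both $\hat Q$ and $\Phi$ are $O(1/z)$, so that stage changes $M/M_0$ only by $O(z^{-2})$. Thus, for $\hat Q_0\to1$,

$$
\frac{E_{\max}}{M_0/2}=1-\frac{3\ln z}{2z^2}+O(z^{-2}), \tag{31}
$$

and the EUE of the optimal process has the same expansion.

***Conclusions and discussions.—*** We have found the exact set of KN black holes from which charged particles can extract energy by decays and collisions. For a nonrotating hole, the third law of the repetitive EPP becomes the sharp floor (24). With rotation, the charge can vanish, but a whole neighborhood of the Schwarzschild state remains out of reach. The apparent 50% ceiling on the EUE is a feature of the protocol, and the optimal yield of a nonrotating hole is given by Eq. (29).

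The bound (1) is needed for all particles. If only the captured fragment is restricted, the stop conditions of Ref. [6] already allow an arbitrarily small residual charge. Our sharpness statements permit any masses and charges consistent with Eq. (1), so a fixed set of particle species may stop earlier. The near-optimal decays used here also have small $\zeta$, and hence a small gain per unit of incident energy.

All results concern test particles with contact interactions. They do not restrict superradiant waves, collective electromagnetic fields, or tethered bodies. Natural next problems are the analog of Eq. (29) for rotating holes and the self-force corrections to the floor.

## End matter

### Orbits with $W<0$

Let $r_0=r_e$, $\Gamma(r_e)\ge h(r_e)$, and $r_+<r<r_e$. We prove that $S\ge0$ and $I\ge0$ for every particle.

*Preliminary bounds.* Since $h(r_e)\ge D$, Eq. (10) gives $r_e(r_e-M)\ge2D^2$. With Eq. (7), this implies

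$$
D^2-\sigma^2\le M\sqrt{\sigma^2+D^2}\le M(\sigma+D).
$$

Hence $D\le r_+$, and $r_e\le r_++D\le2r_+$. Combining these facts with Eqs. (15) and (16), we have

$$
aD<r^2,\qquad \tfrac12<x<1,\qquad \Gamma>\delta,\qquad c\ge D, \tag{32}
$$

$$
E_*=0,\qquad \delta\varepsilon_*=a^2+k^2x,\qquad \varepsilon_*-\delta\ge D(1-x). \tag{33}
$$

*Positivity of $S$.* Define $\tilde g(v,v')=g(v,v')+a^2EE'$. On the plane $\varepsilon=0$, Eq. (4) gives $a^2E^2\le(aD/r^2)^2(B^2+n^2)$. By Eq. (32), $\tilde g$ is negative definite there. Since $\tilde g(v_*)=U^2>0$, the form $\tilde g$ is Lorentzian, and this plane separates the two halves of its causal cone.

Equation (6) gives $\tilde g(v)\ge u^2$. Both $\varepsilon$ and $\varepsilon_*$ are positive, so $v$ and $v_*$ lie in the same half. The reversed Cauchy-Schwarz inequality and $E_*=0$ now yield

$$
g(v_*,v)=\tilde g(v_*,v)\ge U|u| .
$$

Thus $S\ge0$.

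*Positivity of $I$.* Both $I$ and the inequalities (6) are unchanged under $(v,u)\to(-v,-u)$, and we will not use the sign of $\varepsilon$ or the positivity of $S$. We may therefore assume $E\ge0$. If $B\ge0$, then $W\ge0$ and Eq. (20) gives the claim. So let $B<0$. Equations (4) and (18), with $E_*=0$, give

$$
B_w=B+a\beta,\qquad r^2E=\delta\varepsilon_w+aB_w+kn_w,\qquad S=\varepsilon_*\varepsilon_w+aB_w+kxn_w .
$$

The following three cases cover all possibilities.

(i) Suppose $\varepsilon_w\ge\nu\beta$. Then $y_1=B-a(\varepsilon_w-\nu\beta)/\nu\le B<0$. Hence $y_1^2\ge B^2\ge-W$, and Eq. (20) gives $I\ge0$.

(ii) Suppose $\varepsilon_w\le0$ or $S\le0$. If $\varepsilon_w\le0$, then

$$
r^2E=ay_1+ky_2+\Big(\delta+\frac{a^2}\nu+\frac{k^2}{2c}\Big)\varepsilon_w\le ay_1+ky_2 .
$$

If $\varepsilon_w>0$ and $S\le0$, then

$$
r^2E\le r^2E-S=k(1-x)y_2-\Big[\varepsilon_*-\delta-\frac{k^2(1-x)}{2c}\Big]\varepsilon_w\le k|y_2| ,
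$$

because the bracket is nonnegative by Eqs. (32) and (33). Either way, $0\le r^2E\le D\sqrt{y_1^2+y_2^2}$. It follows that $-W\le a^2E^2\le y_1^2+y_2^2$. Since $c\ge\nu$, Eq. (20) gives $I\ge0$.

(iii) Suppose $0<\varepsilon_w<\nu\beta$ and $S>0$. By Eq. (19),

$$
I\ge H(w)+2\varepsilon_wS=(\Gamma-\delta+2\varepsilon_*)\varepsilon_w^2+(2x-1)k\,\varepsilon_wn_w+\delta n_w^2 .
$$

This quadratic form is nonnegative, because

$$
(2x-1)^2k^2\le8k^2x\le8\delta\varepsilon_*\le4\delta(\Gamma-\delta+2\varepsilon_*).
$$

### Escape from the decay point

We first show that particle 2 of Eq. (22) has $E>\mu$. All quantities in this paragraph are evaluated at $r=r_d$. The particle has $r^2E=\delta+ab+ks>0$ and $r^2\mu=rs$, so the claim is immediate for $s=0$. For $s>0$, Eq. (10) and $\delta\le r-M$ give $r\le\Gamma+\delta<h+\delta$. Equations (13) and (14) then yield

$$
r^2(E-\mu)>\delta+ab+ks-s(h+\delta)=\delta(1-s)(1-s+s^2)+(c-\delta)(1-s)^2\ge0 .
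$$

Now take any equatorial orbit with $E>\mu$, $R(r_d)=0$, and $R'(r_d)>0$. The quartic $R$ has positive leading coefficient $E^2-\mu^2$. It is negative just below $r_d$, while $R(r_+)=P(r_+)^2\ge0$, so it has a root in $[r_+,r_d)$.

If $R$ had a root above $r_d$, it would have two there, counted with multiplicity. All four roots would then be positive, which forces $R(0)>0$. But an equatorial orbit has $K=B^2$, so $R(0)=-Q^2B^2\le0$. Hence $R>0$ for all $r>r_d$, and the orbit reaches infinity in both time directions.
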